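\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Implicit Manifold Reconstruction without Sampling Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an arbitrary set of $n$ points in $\R^d$, and let $\tau^*(P)$ be the supremum of the reach over all closed $m$-dimensional manifolds that contain $P$. We study the problem of constructing a manifold through $P$ whose reach is close to $\tau^*(P)$, and show that its complexity changes at $m=5$. First, for $m\le4$ and $d\ge 2m+1$, and also for curves in $\R^2$ and surfaces in $\R^3$, we construct in polynomial time a function whose zero set is a smooth closed manifold through $P$ with reach $\Omega(\tau^*(P))$. Second, for every $m$ and $d\ge m+3$, we achieve reach $\Omega(\tau^*(P)/n^{1/3})$. Third, for all fixed $d>m\ge5$ and $\eps>0$, approximating $\tau^*(P)$ within a factor $n^{1/3-\eps}$ is NP-hard, so the exponent $1/3$ is optimal. The constants depend only on $m$, and the running time is polynomial in $d$. The algorithms tolerate bounded noise, and the volume of the output is at most a constant times that of any manifold that fits the data with the prescribed reach.
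\end{abstract}

\section{Introduction}

A common model for a data set in $\R^d$ is that it lies on or near a manifold of some small dimension $m$. Every finite set lies on such a manifold, so the model has content only if the manifold is required to be regular. The usual measure of regularity is the \emph{reach}, the largest $\tau$ such that every point at distance less than $\tau$ from the manifold has a unique nearest point on it. The reach controls both the curvature and the separation between different sheets.

Provable reconstruction algorithms usually assume that the input covers an unknown manifold densely relative to its reach. Under this assumption, Cheng, Dey and Ramos~\cite{CDR} and Boissonnat and Ghosh~\cite{BG} compute a homeomorphic simplicial complex. Cheng and Chiu~\cite{CC} obtain a homeomorphic zero set from a uniform sample with approximate tangent spaces. Fefferman, Ivanov, Kurylev, Lassas and Narayanan~\cite{FIKLN} construct a smooth manifold from a set that is close to an $m$-dimensional disc near each of its points. Fefferman, Ivanov, Lassas and Narayanan~\cite{FILN} recover a manifold from noisy random samples while losing a factor $O(m^6)$ in the reach. These results do not apply to data that are dense in some places and, in others, are missing or spread along fewer than $m$ directions. For such data the natural goal is a manifold through the points that is about as regular as any such manifold can be.

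For graphs of functions, this goal was achieved by Fefferman and Klartag~\cite{FK}, who interpolate arbitrary data efficiently with a $C^k$ norm that is optimal up to a constant factor. The corresponding question for manifolds is a Whitney extension problem. As recounted by O'Neill~\cite{ON}, it was raised at the 2009 Workshop on Whitney Problems, and a version appears in~\cite{FI}. O'Neill characterizes the compact sets that lie in a $C^k$ manifold with boundary. His criterion includes a topological condition, the existence of a continuous selection of tangent planes, and he asks about discrete versions. Fefferman, Mitter and Narayanan~\cite{FMN} test whether arbitrary data lie near a manifold of reach $\tau$ and volume $V$, up to constant factors. They measure mean squared distance, and their running time is exponential in $V/\tau^m$. On the negative side, Attali and Lieutier~\cite{AL} prove the NP-hardness of a homological simplification problem that arises in reconstruction, and extending continuous maps is undecidable in general~\cite{CKMVW}. We know of no earlier polynomial-time approximation of the best reach for arbitrary point sets, and of no hardness result for it.

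In this paper, a \emph{manifold} is a compact smooth $m$-dimensional submanifold of $\R^d$ without boundary, not necessarily connected. It \emph{$(\tau,\delta)$-fits} a set $P$ of $n$ points if its reach is at least $\tau$ and every point of $P$ is within distance $\delta$ of it. Let $\tau^*(P)$ be the supremum of the $\tau$ for which some manifold $(\tau,0)$-fits $P$. Our algorithms apply in three cases, with the following approximation factors $\alpha$.
\begin{center}
\begin{tabular}{lll}
Case I: & $m\le4$ and $d\ge2m+1$, & $\alpha=1$.\\
Case II: & $(m,d)=(1,2)$ or $(2,3)$, & $\alpha=1$.\\
Case III: & any $m$, and $d\ge m+3$, & $\alpha=n^{1/3}$.
\end{tabular}
\end{center}

Our first result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that takes any $P$, $\tau>0$ and $\delta\ge0$. It either reports correctly that no manifold $(\tau,\delta)$-fits $P$, or outputs a manifold that $(\tau/(C\alpha),C\delta)$-fits $P$, where $C$ depends only on $m$. The volume of the output is at most $C$ times the volume of every manifold that $(\tau,\delta)$-fits $P$. In particular, $\tau^*(P)$ can be approximated within a factor $O(\alpha)$. In Cases I and II, this also gives a polynomial-time test of the manifold hypothesis in the sense of~\cite{FMN}, with maximum distance in place of mean squared distance.

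Our second result (Theorem~\ref{thm:hard}) is that for all fixed $d>m\ge5$ and $\eps>0$, it is NP-hard to approximate $\tau^*(P)$ within $n^{1/3-\eps}$. Suppose that $\mathrm{P}\ne\mathrm{NP}$. Then for $d\ge2m+1$, a constant factor is achievable in polynomial time exactly when $m\le4$, and for $m\ge5$ the best achievable exponent of $n$ is $1/3$.

Both thresholds have a topological origin. The data force some tangent directions and leave the others free, and the free directions must be chosen consistently. The first obstruction to such a choice occurs on $2$-dimensional cells. It concerns orientability and amounts to linear equations over $\Z_2$. The next one is an Euler class on $3$-dimensional cells, and it requires two free directions. It therefore appears at $m=3+2$, where it can encode satisfiability. On the other hand, $n$ points can be pushed off all cells of dimension three or more at the cost of a factor $O(n^{1/3})$.

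Several ingredients come from earlier work. Defining a manifold by projecting an averaged displacement onto an averaged normal space follows~\cite{CC}; see also~\cite{FMN,FILN}. The role of plane selection, and the use of thin strips to force an obstruction, come from~\cite{ON}. We also use the projection of Federer and Fleming~\cite{FF}, quantitative transversality~\cite{Yo} applied one color at a time as by Donaldson~\cite{Do}, and Lipschitz extension one simplex at a time as in~\cite{CDMW}. Orientability of dense samples is studied in~\cite{SW}.

Section~\ref{sec:def} defines the function, and Section~\ref{sec:zero} analyzes its zero set. Sections~\ref{sec:forced}--\ref{sec:proj} compute the tangent spaces that the formula needs. The two theorems follow in Sections~\ref{sec:main} and~\ref{sec:hard}.

\section{Function formulation}
\label{sec:def}

A \emph{frame} is a pair $(N,\nu)$, where $N$ is an orthogonal projection of $\R^d$ of rank $d-m$ and $\nu$ is a unit vector in its range. The \emph{plane} of the frame is $T=\ker N$.

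\begin{definition}
An \emph{$L$-framing} of a finite set $P$ assigns a frame $(N_p,\nu_p)$, with plane $T_p$, to each $p\in P$ so that for all $p,q\in P$,
\[
|N_p(q-p)|\le L|q-p|^2,\qquad \norm{N_p-N_q}+|\nu_p-\nu_q|\le L|q-p|.
\]
\end{definition}

Given an $L$-framing, multiply all coordinates by $L/\theta$, so that it becomes a $\theta$-framing. The small constant $\theta$ depends only on $m$ and is fixed in Section~\ref{sec:zero}. Let $S$ be a maximal subset of $P$ whose pairwise distances are at least $1$, and let $U$ be the set of points at distance less than $4$ from $S$. Fix a smooth $\beta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $a\in S$ and $x\in U$, put
\[
\psi_a(x)=\beta(|x-a|^2-16),\quad
\omega_a(x)=\frac{\psi_a(x)}{\sum_{b\in S}\psi_b(x)},\quad
\chi(x)=1-\prod_{b\in S}\bigl(1-\beta(|x-b|^2-1)\bigr).
\]
Let $g_a:T_a\to T_a^\perp$ be the Whitney extension (Lemma~\ref{lem:whitney}) whose graph, placed at $a$, passes through every $p\in P$ with $|p-a|\le5$ and has tangent space $T_p$ there. Define
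\begin{align*}
F(x)&=\sum_{a\in S}\omega_a(x)\Bigl(N_a(x-a)-g_a\bigl((I-N_a)(x-a)\bigr)\Bigr),\\
G(x)&=\chi(x)\Bigl\langle\sum_{a\in S}\omega_a(x)\nu_a,\,F(x)\Bigr\rangle+\bigl(1-\chi(x)\bigr)\Bigl(1+\sum_{a\in S}s_a\psi_a(x)\Bigr).
\end{align*}
The \emph{shifts} $s_a\in[0,1]$ are chosen in Lemma~\ref{lem:shift}. Let $Q_a=N_a-\nu_a\nu_a^t$, and let $Q(x)$ be the orthogonal projection onto the $d-m-1$ most dominant eigenvectors of $\sum_a\omega_a(x)Q_a$. Our function and its zero set are
\[
\varphi(x)=\bigl(Q(x)F(x),\,G(x)\bigr),\qquad Z_\varphi=\{x\in U:\varphi(x)=0\}.
\]
The equation $QF=0$ describes an $(m+1)$-dimensional slab around the data. The equation $G=0$ describes the boundary of a region in this slab. That boundary passes through $P$ and turns back where the data end.

\section{Preliminaries}

\subsection{Definitions}

The dimension $m$ is fixed. The letters $c$ and $C$ denote positive constants that depend only on $m$ and may change between occurrences. We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_F$ for the Frobenius norm, $B(x,r)$ for a closed ball, and $\Pi_V$ for the orthogonal projection onto a subspace $V$. A subspace $V$ is \emph{within angle $\eps$} of $T$ if $\norm{(I-\Pi_T)\Pi_V}\le\eps$. A set is \emph{$\rho$-separated} if its pairwise distances are at least $\rho$.

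A simplicial complex with vertex set $S$ is realized in $\R^S$ by barycentric coordinates and carries the $\ell_1$ metric. The \emph{carrier} of a point is the smallest simplex that contains it.

The input is rational, and polynomial time refers to its length. Square roots, eigenvectors and nearest point projections are described as if they were exact. The thresholds that they are compared with can be perturbed by constant factors, so polynomially many bits of precision suffice.

\subsection{Basic results}

\begin{lemma}[\cite{BLW,Fe,NSW}]
\label{lem:reach}
Let $\M$ be a manifold with reach at least $\tau$, and let $\Pi_x$ be the projection onto its tangent space at $x$. The following hold for all $x,y\in\M$.
\begin{enumerate}
\item[(i)] $|(I-\Pi_x)(y-x)|\le|y-x|^2/(2\tau)$. Conversely, a manifold that satisfies this for all $x,y$ has reach at least $\tau$.
\item[(ii)] $\norm{\Pi_x-\Pi_y}\le|x-y|/\tau$.
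\item[(iii)] The nearest point map is $2$-Lipschitz on the points within distance $\tau/2$ of $\M$.
\item[(iv)] For $r\le\tau/8$, the set $\M\cap B(x,r)$ is connected and has volume between $cr^m$ and $Cr^m$.
\item[(v)] $\dist(x+v,\M)\le|v|^2/(2\tau)$ for every tangent vector $v$ at $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:net}
Suppose that some manifold $(1,\delta)$-fits $P$ and that $4\delta\le\rho\le1/200$. Let $S$ be a maximal $\rho$-separated subset of $P$. Every ball of radius $10\rho$ contains at most $C$ points of $S$. For $p\in P$, let $w_a(p)$ be proportional to $\max\{0,4\rho^2-|p-a|^2\}$, with $\sum_{a\in S}w_a(p)=1$. Then $p\mapsto(w_a(p))_{a\in S}$ is $(C/\rho)$-Lipschitz into $\ell_1$.
\end{lemma}
\begin{proof}
The points of the manifold nearest to those of $S$ are $(\rho/2)$-separated, so Lemma~\ref{lem:reach}(iv) gives the packing bound. Before normalization, the weights are $4\rho$-Lipschitz, at most $C$ of them are nonzero at any $p$, and their sum is at least $3\rho^2$.
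\end{proof}

\begin{lemma}[Whitney; see {\cite[Ch.~VI, Theorem~4]{St}}]
\label{lem:whitney}
Let $E\subset\R^m$ be finite and let $Y$ be a Euclidean space. For $u\in E$, let $y_u\in Y$ and let $\Lambda_u:\R^m\to Y$ be linear. Suppose that for all $u,v\in E$,
\[
|y_u|,\norm{\Lambda_u}\le\theta,\quad \norm{\Lambda_u-\Lambda_v}\le\theta|u-v|,\quad |y_v-y_u-\Lambda_u(v-u)|\le\theta|u-v|^2.
\]
Then the Whitney extension $g:\R^m\to Y$ is smooth, satisfies $g(u)=y_u$ and $Dg(u)=\Lambda_u$, and has $|g|,\norm{Dg},\norm{D^2g}\le C\theta$.
\end{lemma}

The constant does not depend on $Y$, because the extension operator is linear and the scalar bound applies to $\ip{g}{e}$ for each unit vector $e$. The extension is smooth because it is affine near each point of $E$. Its value at a point involves at most $C$ Whitney cubes and can be computed in polynomial time.

\begin{lemma}
\label{lem:fill}
Let $Y$ be a fixed compact smooth submanifold of a Euclidean space, and let $\sigma$ be a simplex of fixed dimension. For every $L$ there is an $L'$ such that every null-homotopic $L$-Lipschitz map $\partial\sigma\to Y$ has an $L'$-Lipschitz extension $\sigma\to Y$.
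\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem, finitely many of these maps approximate all the others uniformly within half the reach of $Y$. Fix a Lipschitz extension of each. Join a given map to a nearby one on a collar of $\partial\sigma$, by linear interpolation followed by projection onto $Y$. Use the fixed extension on the rest of $\sigma$.
\end{proof}

The finitely many extensions can be taken to be piecewise linear maps followed by projection onto $Y$. They form a table that is built into the algorithm. A suitable entry is found by evaluating the given map on a fixed grid.

\begin{lemma}
\label{lem:sard}
For all $k$, $A$ and $\bar s>0$, there is an $\eta>0$ with the following property. Let $\chi$ and $g$ be smooth functions on the open ball of radius $3$ in $\R^k$ whose derivatives of orders $0,\dots,k+2$ are bounded by $A$, with $0\le\chi\le1$. Let $\ell$ be a linear function with $|\nabla\ell|=1$. Then for some $s\in[0,\bar s]$, the function $G_s=\chi\ell+(1-\chi)(g+s)$ satisfies $|G_s|+|\nabla G_s|\ge\eta$ on $B(0,2)$.
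\end{lemma}
\begin{proof}
Consider first one pair $\chi,g$ of class $C^{k+1}$. Where $\chi=1$, we have $\nabla\chi=0$ and hence $\nabla G_s=\nabla\ell\ne0$. Where $\chi<1$, we have $G_s=(1-\chi)(u+s)$ with $u=g+\chi\ell/(1-\chi)$. By Sard's theorem, $-s$ is a regular value of $u$ for some $s\in[0,\bar s]$. For this $s$, the function $|G_s|+|\nabla G_s|$ has a positive minimum on $B(0,2)$.

If no uniform $\eta$ existed, a sequence of counterexamples with $\eta\to0$ would have a subsequence converging locally in $C^{k+1}$. The value of $s$ for the limit would work for all but finitely many of its terms, a contradiction.
\end{proof}

\section{Reach of $Z_\varphi$}
\label{sec:zero}

The main result of this section is Lemma~\ref{lem:interp}, which turns a framing into a closed manifold for any $d>m$. We use the rescaled coordinates of Section~\ref{sec:def} and assume that $\theta\le1/120$.

Let $a\in S$ and $p,q\in P\cap B(a,20)$. Then
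\begin{equation}
\label{eq:graph}
|N_a(q-p)|\le\norm{N_a-N_p}\,|q-p|+\theta|q-p|^2\le60\,\theta|q-p|.
\end{equation}
So the projection onto $T_a$ shrinks distances in $P\cap B(a,20)$ by a factor of at most $2$. In particular, $|S\cap B(a,20)|\le C$.

For $p\in P\cap B(a,5)$, put $u_p=(I-N_a)(p-a)$ and $y_p=N_a(p-a)$, and let $\Lambda_p:T_a\to T_a^\perp$ be the linear map with graph $T_p$. We have $|y_p|,\norm{\Lambda_p}\le C\theta$ and $\norm{\Lambda_p-\Lambda_q}\le C\theta|u_p-u_q|$. Moreover,
\[
|y_q-y_p-\Lambda_p(u_q-u_p)|\le2|N_p(q-p)|\le C\theta|u_q-u_p|^2.
\]
By Lemma~\ref{lem:whitney}, $g_a$ exists, and it is bounded by $C\theta$ together with its first two derivatives.

Let $D_a=a+\ker Q_a$, a flat of dimension $m+1$. As a model for $G$ near $a$, define
\[
G_a(x)=\chi(x)\ip{\nu_a}{x-a}+(1-\chi(x))\Bigl(1+\sum_{b\in S}s_b\psi_b(x)\Bigr).
\]

\begin{lemma}
\label{lem:shift}
There is an $\eta>0$ that depends on $m$ but not on $\theta$ such that the following holds. We can compute shifts in polynomial time so that $|G_a|+|\nabla(G_a|_{D_a})|\ge\eta$ on $D_a\cap B(a,2)$ for every $a\in S$.
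\end{lemma}
\begin{proof}
Color $S$ greedily with at most $C$ colors so that points of the same color are more than $9$ apart. Start with all shifts equal to zero and treat the colors in turn.

Let $a$ have color $i$. On $B(a,3)$ we have $\psi_a=1$, and $\psi_b=0$ for every other $b$ of color $i$. The derivatives of $\chi$ and $\sum_bs_b\psi_b$ up to order $m+3$ are bounded by $C$. Lemma~\ref{lem:sard}, applied in $D_a$, gives an $s_a\in[0,\bar s_i]$ for which the required quantity is at least some $\eta_i>0$. After decreasing $\eta_i$, such a value can be found by testing a fixed grid of shifts on a fixed grid of points.

Take $\bar s_1=1$, and take $\bar s_{i+1}\le\bar s_i$ so small that all later shifts together change the quantity by at most $\eta_i/2$. Then $\eta=\min_i\eta_i/2$ works.
\end{proof}

\begin{lemma}
\label{lem:interp}
Let $\theta$ be a small enough constant. For every $L$-framing of a finite set $P$, the set $Z_\varphi$ is a manifold that contains $P$ and has tangent space $T_p$ at each $p\in P$. In the original coordinates, its reach is at least $c/L$, and its volume is at most $CL^{-m}|S|$, where $S$ is a $(\theta/L)$-separated subset of $P$.
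\end{lemma}
\begin{proof}
Fix $a\in S$. We write $O(\theta)$ for a function on the interior of $B(a,4)$ that is bounded by $C\theta$ together with its first two derivatives. Only points $b\in S\cap B(a,9)$ contribute there, and for these,
\[
N_b(x-b)-N_a(x-a)=(N_b-N_a)(x-b)+N_a(a-b)=O(\theta).
\]
Similarly, $\sum_b\omega_bQ_b=Q_a+O(\theta)$ and $\sum_b\omega_b\nu_b=\nu_a+O(\theta)$. The projection $Q(x)$ is the Cauchy integral of the resolvent of $\sum_b\omega_b(x)Q_b$ over the circle $|z-1|=1/2$. So it is smooth, and with constants independent of $d$,
\begin{equation}
\label{eq:model}
F(x)=N_a(x-a)+O(\theta),\qquad Q=Q_a+O(\theta),\qquad G=G_a+O(\theta).
\end{equation}
Since $Q_a$ is injective on the range of $Q(x)$, the zeros of $\varphi$ in this ball are the zeros of the map
\[
H=Q_aQF+G\nu_a,
\]
which takes values in $T_a^\perp$. By~\eqref{eq:model}, $H(x)=Q_a(x-a)+G(x)\nu_a+O(\theta)$ and $\norm{D^2H}\le C$.

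Outside $\bigcup_aB(a,2)$ we have $\chi=0$ and $G\ge1$. Hence $Z_\varphi$ is a compact subset of this union. Let $x\in Z_\varphi\cap B(a,2)$. Then $|Q_a(x-a)|\le C\theta$, so $x$ is within $C\theta$ of its projection $\hat x\in D_a\cap B(a,2)$. Since $G(x)=0$, we get $|G_a(\hat x)|\le C\theta$. By Lemma~\ref{lem:shift}, if $\theta$ is small compared with $\eta$, the component of $\nabla G(x)$ in $\ker Q_a$ has length at least $\eta/2$.

Write a unit vector of $T_a^\perp$ as $v+t\nu_a$ with $Q_av=v$. Its image under $DH(x)^t$ is within $C\theta$ of $v+t\nabla G(x)$. The length of the latter vector is at least $|t|\eta/2$ and also at least $|v|-C|t|$. Therefore $DH(x)$ maps onto $T_a^\perp$ with all singular values at least $c\eta$. So $Z_\varphi$ is a smooth $m$-dimensional manifold near $x$, with tangent space $\ker DH(x)$.

If $y\in Z_\varphi$ and $|y-x|\le1$, Taylor's theorem gives $|DH(x)(y-x)|\le C|y-x|^2$. Hence $y-x$ is within $(C/\eta)|y-x|^2$ of the tangent space at $x$. This bound is trivial when $|y-x|>1$. By Lemma~\ref{lem:reach}(i), the reach is at least $c\eta$.

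Let $p\in P$. Whenever $p$ is in the support of $\omega_b$, the factor that multiplies $\omega_b$ in $F$ vanishes at $p$, and its derivative at $p$ vanishes on $T_p$. Also, $\chi=1$ near $p$. So $\varphi(p)=0$ and $D\varphi(p)$ vanishes on $T_p$, which proves the claims about $P$.

Finally, $Z_\varphi\cap B(a,2)$ lies within $C\theta$ of an $(m+1)$-dimensional ball of radius $2$. For small $\theta$, it is covered by at most $C$ balls centered on $Z_\varphi$ whose radius is one eighth of our lower bound on the reach. Lemma~\ref{lem:reach}(iv) gives $\vol(Z_\varphi)\le C|S|$. Undoing the rescaling completes the proof.
\end{proof}

\section{Forced directions}
\label{sec:forced}

In this section and the next two, we assume that some manifold $\M$ $(1,\delta)$-fits $P$, with $\delta$ below a small constant. The manifold $\M$ is used only in the analysis. For $p\in P$, let $\bar p$ be the nearest point of $\M$, and let $\Pi_p$ be the projection onto the tangent space $\bar T_p$ of $\M$ at $\bar p$.

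We need to find the directions that every such manifold must contain. Secants do not reveal all of them. For example, a fine zigzag of small slope has nearly parallel secants, yet it forces a whole $2$-plane. We find the forced directions by convex programming.

A \emph{field} is a family $A=(A_p)_{p\in P}$ of $d\times d$ matrices with $\norm{A_p}\le1$. Define
\[
\cost(A)=\max_{p\ne q}\ \max\left\{\frac{\norm{A_p-A_q}}{|p-q|},\ \frac{|(I-A_p)(q-p)|}{|q-p|^2+\delta}\right\}.
\]
This is a convex function of $A$. By Lemma~\ref{lem:reach}(i)--(iii), $\cost(\Pi)\le2$. The pointwise product of two fields is a field, and the identity $I-A'A=(I-A')+A'(I-A)$ together with the product rule gives
\begin{equation}
\label{eq:product}
\cost(A'A)\le\cost(A')+\cost(A).
\end{equation}

\begin{lemma}
\label{lem:forced}
For every $\zeta\in(0,1/10)$, there are $K\ge2$ and $\delta_1>0$, depending only on $\zeta$ and $m$, such that the following holds. If $\delta\le\delta_1$, we can compute in polynomial time a field $A$ with $\cost(A)\le K$ and $\norm{(I-\Pi_p)A_p}\le\zeta$ for all $p\in P$.
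\end{lemma}
\begin{proof}
Let $\mu=\zeta^2/12$. For each $a\in P$, compute a field $A^a$ that minimizes
\[
\Phi_a(A)=\norm{A_a}_F^2+\mu\cost(A)
\]
up to an additive error $\mu$. The function is convex, the logarithm of its Lipschitz constant is polynomial in the input length, and the domain is a product of operator norm balls. So the ellipsoid method does this in polynomial time~\cite{GLS}.

Comparison with the field $\Pi$ gives $\Phi_a(A^a)\le m+3\mu$. Hence $\cost(A^a)\le K_0:=(m+1)/\mu$. Comparison with the field $\Pi A^a$, using~\eqref{eq:product}, gives
\[
\norm{(I-\Pi_a)A^a_a}_F^2=\norm{A^a_a}_F^2-\norm{\Pi_aA^a_a}_F^2\le3\mu=\zeta^2/4.
\]
Put $\rho=\zeta/(4K_0+8)$ and $\delta_1=\rho/4$. If $|p-a|<2\rho$, then
\[
\norm{(I-\Pi_p)A^a_p}\le\zeta/2+2\rho(K_0+2)=\zeta.
\]
Take the weights of Lemma~\ref{lem:net} at scale $\rho$ and define $A_p=\sum_aw_a(p)A^a_p$. The last bound is preserved by averaging, and so is the bound $K_0$ on the second ratio in the cost. The first ratio is at most $K_0+C/\rho$.
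\end{proof}

\section{Frames on a complex}
\label{sec:complex}

The main result of this section is Lemma~\ref{lem:frames}, which completes the forced directions to frames that vary in a Lipschitz manner over a simplicial complex.

For a scale $r$, let $S$ be a maximal $r$-separated subset of $P$. Let $\K$ be the complex whose simplices are the subsets of $S$ with diameter less than $4r$. By Lemma~\ref{lem:net}, its vertex degrees and its dimension are bounded by an integer $D\ge m+2$ that depends only on $m$. The weights of that lemma define a $(C/r)$-Lipschitz map $f_0:P\to\K$. Every vertex of the carrier of $f_0(p)$ is within $2r$ of $p$.

We choose the parameters as follows. Let $\lambda>0$ be a sufficiently small constant depending only on $m$, and put
\[
\lambda_k=\lambda^{3^{D-k}}\quad(0\le k\le D),\qquad\zeta=\lambda_0^3.
\]
Thus $\lambda_{k-1}=\lambda_k^3$. Take $A$, $K$ and $\delta_1$ from Lemma~\ref{lem:forced}, set $r=\zeta/(8K)$, and assume that $\delta\le\min\{\delta_1,r^2\}$. In this section and the next, the constants $c$ and $C$ do not depend on $\lambda$. For $p,q\in P$,
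\begin{equation}
\label{eq:close}
|p-q|\le4r\quad\Longrightarrow\quad\norm{A_p-A_q}\le\zeta\ \text{ and }\ \norm{\Pi_p-\Pi_q}\le\zeta.
\end{equation}

For each $k$-simplex $\sigma$, pick a vertex $a(\sigma)$ and write $A_\sigma=A_{a(\sigma)}$. Let $V_\sigma$ be the span of the left singular vectors of $A_\sigma$ with singular values at least $\lambda_k$, and let $j(\sigma)=\dim V_\sigma$. For every matrix $N$,
\begin{equation}
\label{eq:V}
\norm{(I-\Pi_{V_\sigma})A_\sigma}\le\lambda_k,\qquad\norm{N\Pi_{V_\sigma}}\le\norm{NA_\sigma}/\lambda_k.
\end{equation}
Taking $N=I-\Pi_{a(\sigma)}$ shows that $V_\sigma$ is within angle $\lambda^2$ of $\bar T_{a(\sigma)}$. In particular, $j(\sigma)\le m$.

Call $\sigma$ \emph{essential} if $j(\sigma)\ge\dim\sigma$. Let $\sigma$ be an essential $k$-simplex and $\sigma'$ a proper face. By~\eqref{eq:close}, the $k$th singular value of $A_{\sigma'}$ is at least $\lambda_k-\zeta\ge\lambda_{k-1}$, so $j(\sigma')\ge k$. Hence the essential simplices form a subcomplex, and its dimension is at most $m$. Let $\X$ be this subcomplex in Cases I and II, and let $\X$ be the $2$-skeleton of $\K$ in Case III.

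\begin{lemma}
\label{lem:frames}
We can compute in polynomial time a $C$-Lipschitz map $x\mapsto(N_x,\nu_x)$ from $\X$ to frames such that $\norm{N_xA_\sigma}\le2\lambda_k$ for every $k$-simplex $\sigma$ of $\X$ and every $x\in\sigma$.
\end{lemma}
\begin{proof}
For a vertex $a$, let $E_a$ be any subspace of dimension $\min\{d,2m+2\}$ that contains $V_a$. For any other simplex, let $E_\sigma$ be the sum of $V_\sigma$ and the spaces $E_{\sigma'}$ of its proper faces. Then $\dim E_\sigma\le C$. Let $\Y_\sigma$ be the space of frames whose plane and vector lie in $E_\sigma$. Let $\F_\sigma\subseteq\Y_\sigma$ consist of those whose plane contains $V_\sigma$. Regard them as submanifolds of a Euclidean space through the coordinates $(I-N,\nu)$. Up to isometry, the pair $(\Y_\sigma,\F_\sigma)$ belongs to a finite list that depends only on $m$.

Write $j=j(\sigma)$ and $b=\dim E_\sigma-m$. The space $\F_\sigma$ is a bundle with fiber $S^{b-1}$ over the Grassmannian of $(m-j)$-planes in $\R^{m-j+b}$. We have $b\ge m+1$ in Case I, $b=1$ in Case II, and $b\ge3$ in Case III.

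We define the map one skeleton at a time, sending each $\sigma$ into $\Y_\sigma$. At a vertex $a$, take any frame in $\F_a$, and call its plane $T_a$. Suppose that the map is defined on the boundary of a $k$-simplex $\sigma$. For $x\in\partial\sigma$, the induction hypothesis and~\eqref{eq:close} give
\[
\norm{N_xA_\sigma}\le2\lambda_{k-1}+\zeta\le3\lambda_k^3.
\]
By~\eqref{eq:V}, $V_\sigma$ is within angle $3\lambda_k^2$ of the plane $T_x$. Replacing $T_x$ by $V_\sigma\oplus(T_x\cap V_\sigma^\perp)$ and adjusting $\nu_x$ shows that the frame is within $C\lambda_k^2$ of $\F_\sigma$.

On a collar of $\partial\sigma$, slide each frame to its nearest point in $\F_\sigma$ along the straight segment, projected onto $\Y_\sigma$. Frames in $\F_\sigma$ satisfy $\norm{NA_\sigma}\le\lambda_k$ by~\eqref{eq:V}. So the frames on the collar satisfy $\norm{NA_\sigma}\le\lambda_k+C\lambda_k^2\le2\lambda_k$. If the resulting map $\partial\sigma\to\F_\sigma$ is null-homotopic, Lemma~\ref{lem:fill} extends it over the rest of $\sigma$ with a bounded Lipschitz constant. It remains to arrange that this is always so.

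Call an edge $e=aa'$ \emph{rigid} if $j(e)=m$. In that case $T_a$, $T_{a'}$, $\bar T_a$ and $\bar T_{a'}$ are all within angle $C\lambda^2$ of $V_e$. We use the fact that, among $m$-planes that are pairwise close, orthogonal projection identifies orientations in a transitive way.

\emph{Edges in Cases I and III.} Orient each $T_a$ arbitrarily. A path of frames along $e=aa'$ has a \emph{sign} $x_e\in\Z_2$, which is $0$ if the path carries the orientation of $T_a$ to that of $T_{a'}$. Since $b\ge2$, the space $\F_e$ is connected. If $e$ is rigid, every path that we can construct has the same sign $x_e^0$, namely that of the projection $T_a\to T_{a'}$. If $e$ is not rigid, the double cover of $\F_e$ obtained by orienting the planes is connected. Applying Lemma~\ref{lem:fill} to this cover realizes either sign. We choose the signs by solving the following system over $\Z_2$:
\begin{equation}
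\label{eq:system}
x_e=x_e^0\ \text{ for each rigid edge $e$},\qquad\sum_{e\subset\sigma}x_e=0\ \text{ for each triangle $\sigma$ of $\X$}.
\end{equation}
To see that a solution exists, orient $\bar T_a$ in agreement with $T_a$ if $a$ lies on a rigid edge, and arbitrarily otherwise. Let $x_{aa'}$ be the sign of the projection $\bar T_a\to\bar T_{a'}$. This equals $x^0_{aa'}$ on rigid edges. By~\eqref{eq:close}, the three planes at the corners of a triangle are pairwise close, so the triangle equations hold as well.

\emph{Triangles in Cases I and III.} Here $b\ge3$, since triangles occur in Case I only when $m\ge2$. So the fiber of $\F_\sigma$ is simply connected. The base is either a point or a Grassmannian with fundamental group $\Z_2$, whose generator reverses the orientation of the plane. By~\eqref{eq:system}, the boundary loop preserves orientation. Hence it is null-homotopic.

\emph{Simplices of dimension $k\ge3$.} These occur only in Case I, where $3\le k\le j\le m\le4$. So $m-j\le1$, and the base of $\F_\sigma$ is a point or $\R\mathrm{P}^b$. Since $b\ge k+1$, the group $\pi_{k-1}$ vanishes for both the base and the fiber. Hence $\pi_{k-1}(\F_\sigma)=0$.

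\emph{Case II.} A frame is now determined by $\nu$, and $\F_\sigma=S^{m-j}$. Before extending over the edges, we replace some of the vectors $\nu_a$ by $-\nu_a$ so that $\ip{\nu_a}{\nu_{a'}}>0$ on every rigid edge. This is again a linear system over $\Z_2$. To see that it has a solution, note that the closed hypersurface $\M$ has a continuous unit normal field. By Lemma~\ref{lem:reach}(ii)--(iv), its values at $\bar a$ and $\bar a'$ are close for every edge $aa'$. So it suffices to align each $\nu_a$ with this field. After the change, both ends of a rigid edge slide to the same point of $S^0$. For the other edges, $\F_e$ is connected. For an essential triangle, $\F_\sigma=S^0$, so the boundary loop slides to a constant one.

The map is now $C$-Lipschitz on each simplex. If $x,y\in\X$ have intersecting carriers, their normalized coordinatewise minimum lies in both carriers and is within $|x-y|$ of each point. Otherwise $|x-y|=2$. So the map is $C$-Lipschitz on $\X$.
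\end{proof}

\section{Projection into $\X$}
\label{sec:proj}

To transfer the frames to the data, we deform $f_0$ into $\X$. In Cases I and II, this is possible because the data are too thin to fill an inessential simplex. In Case III, we use only the fact that there are $n$ points.

\begin{lemma}
\label{lem:push}
In Cases I and II, we can compute in polynomial time a $(C/r)$-Lipschitz map $f:P\to\X$ such that $f(p)$ lies in the carrier of $f_0(p)$ for every $p$.
\end{lemma}
\begin{proof}
Start with $f=f_0$ and let $k$ decrease from $D$ to $1$. Suppose that $f$ is $(L/r)$-Lipschitz with $1\le L\le C$, and that it avoids the interiors of all inessential simplices of dimension greater than $k$.

Let $\sigma$ be an inessential $k$-simplex, let $a=a(\sigma)$, and let $P_\sigma$ be the set of points mapped to the interior of $\sigma$. Every $p\in P_\sigma$ satisfies $|p-a|<2r$. By~\eqref{eq:V},
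\[
|(I-\Pi_{V_\sigma})(p-a)|\le2\lambda r+|(I-A_a)(p-a)|\le2\lambda r+K(4r^2+\delta)\le3\lambda r.
\]
Since $\dim V_\sigma\le k-1$, for any $u\in[\lambda,1]$ the set $P_\sigma$ is covered by $Cu^{1-k}$ sets of diameter $Cur$. So the $u$-neighborhood of $f(P_\sigma)$ in $\sigma$ has $k$-dimensional volume at most $CL^ku$.

Take $u=cL^{-k}$ with $c$ small. This value does not depend on $\lambda$, so we may assume that $\lambda\le u$. The neighborhood then fails to cover the copy of $\sigma$ scaled by $1/2$ about its barycenter. By searching a fixed grid in this copy, we find a point $z$ at distance at least $u/2$ from $f(P_\sigma)$. Move the points of $f(P_\sigma)$ to $\partial\sigma$ by the radial projection
\[
x\mapsto z+\frac{x-z}{1-\min_{v\in\sigma}x_v/z_v},
\]
where $v$ ranges over the vertices of $\sigma$. This map is $(C/u)$-Lipschitz on $f(P_\sigma)$, and it moves $x$ by at most $C\min_{v\in\sigma}x_v$.

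Do this for all inessential $k$-simplices at once. Let $x$ and $y$ be points of $f(P)$, with $x$ in the interior of $\sigma$ and $y$ not. Every simplex that properly contains $\sigma$ is inessential and is already avoided, so $y_v=0$ for some vertex $v$ of $\sigma$. Hence $x$ moves by at most $C|x-y|$. It follows that the new map is $(CL/(ur))$-Lipschitz. After $D$ rounds, the image lies in $\X$.
\end{proof}

\begin{lemma}
\label{lem:skeleton}
In Case III, we can compute in polynomial time a $(Cn^{1/3}/r)$-Lipschitz map $f:P\to\X$ such that $f(p)$ lies in the carrier of $f_0(p)$ for every $p$.
\end{lemma}
\begin{proof}
Color the vertices of $\K$ with $D+1$ colors so that adjacent vertices have different colors. Give color $i$ a multiplier $t_i\in[1,2]$, and let $y_a(p)$ be $w_a(p)$ times the multiplier of $a$. Let $y_{(1)}(p)\ge y_{(2)}(p)\ge\cdots$ be these numbers in sorted order, padded with zeros. Call $y_{(1)}(p)-y_{(4)}(p)$ the \emph{gap} of $p$.

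Choose the multipliers independently and uniformly, and let $u\le1/(2D+2)$. We always have $y_{(1)}(p)\ge1/(D+1)$. So if the gap is at most $u$, then four vertices of the carrier of $f_0(p)$ have $w_a(p)\ge1/(4D+4)$ and have values $y_a(p)$ within $u$ of each other. These vertices have distinct colors. Given the multiplier of one of them, each of the other three multipliers must lie in an interval of length $Cu$. The gap is therefore at most $u$ with probability at most $Cu^3$.

For $u=cn^{-1/3}$ with $c$ small, some choice of multipliers makes all $n$ gaps exceed $u$. The gaps are $2$-Lipschitz in the multipliers with respect to the maximum norm. So a search over a grid of spacing $u/8$ in $[1,2]^{D+1}$, which has polynomial size, finds multipliers for which all gaps are at least $u/2$.

Let $f(p)$ be the vector $\bigl(\max\{0,y_a(p)-y_{(4)}(p)\}\bigr)_{a\in S}$, normalized to have sum $1$. It has at most three nonzero coordinates, all in the carrier of $f_0(p)$. Before normalization, it is $(C/r)$-Lipschitz in $p$ and has sum at least $u/2$. So $f$ is $(C/(ur))$-Lipschitz.
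\end{proof}

\section{Near-optimal reconstruction}
\label{sec:main}

We now fix $\lambda$. Then $K$, $\delta_1$ and $r$ depend only on $m$ and can be absorbed into the constants.

\begin{theorem}
\label{thm:main}
Fix $m$. Let $\alpha=1$ in Cases I and II, and let $\alpha=n^{1/3}$ in Case III. There is a deterministic polynomial-time algorithm that takes a set $P$ of $n$ points in $\R^d$ and numbers $\tau>0$ and $\delta\ge0$. It either reports correctly that no manifold $(\tau,\delta)$-fits $P$, or outputs a manifold $Z$ with the following properties, where $C$ depends only on $m$.
\begin{enumerate}
\item[(i)] The reach of $Z$ is at least $\tau/(C\alpha)$.
\item[(ii)] Every point of $P$ is within distance $C\delta$ of $Z$. In particular, $P\subset Z$ if $\delta=0$.
\item[(iii)] $\vol(Z)\le C\vol(\M)$ for every manifold $\M$ that $(\tau,\delta)$-fits $P$.
\end{enumerate}
The output is either a union of round spheres or the zero set of a function $\varphi$ as in Section~\ref{sec:def}, which can be evaluated in polynomial time.
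\end{theorem}
\begin{proof}
Scale so that $\tau=1$. Let $c_0\le\min\{1/8,\delta_1,r^2\}$ be a small constant.

Suppose first that $\delta>c_0/\alpha$. Take a maximal $4\delta$-separated subset of $P$, and output a round $m$-sphere of radius $c_0/\alpha$ centered at each of its points. Properties (i) and (ii) are immediate. Any manifold $\M$ as in (iii) contains equally many $2\delta$-separated points, so (iii) follows from Lemma~\ref{lem:reach}(iv).

Now let $\delta\le c_0/\alpha$, and assume for the moment that some manifold $(1,\delta)$-fits $P$. Let $(N_p,\nu_p)$ be the frame of Lemma~\ref{lem:frames} at the point $f(p)$ given by Lemma~\ref{lem:push} or~\ref{lem:skeleton}. This frame is a $C\alpha$-Lipschitz function of $p$. By~\eqref{eq:close}, $\norm{N_pA_p}\le2\lambda+\zeta\le3\lambda$. Define
\[
W_p=N_p(I-A_p),\qquad N'_p=W_p^t\,(W_pW_p^t+I-N_p)^{-1}\,W_p,\qquad\nu'_p=\frac{N'_p\nu_p}{|N'_p\nu_p|}.
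\]
We have $\norm{W_p-N_p}\le3\lambda$, and $W_p$ has the same range as $N_p$. So the inverted matrix is close to $I$, and $N'_p$ is the orthogonal projection onto the row space of $W_p$. It has rank $d-m$ and is close to $N_p$. Moreover, $|N'_pv|\le2|W_pv|\le2|(I-A_p)v|$ for every vector $v$. Since $\cost(A)\le K$, there is a constant $C_1$ such that for all $p,q\in P$,
\begin{equation}
\label{eq:check}
|N'_p(q-p)|\le C_1(|q-p|^2+\delta),\qquad\norm{N'_p-N'_q}+|\nu'_p-\nu'_q|\le C_1\alpha|q-p|.
\end{equation}

The algorithm performs this computation without knowing whether a fitting manifold exists, and then checks~\eqref{eq:check}. If a step cannot be carried out, the time bound is exceeded, or the check fails, it reports that no manifold $(1,\delta)$-fits $P$. We have just shown that such a report is correct.

Otherwise, let $P'$ be a maximal $\sqrt{\delta/\alpha}$-separated subset of $P$; if $\delta=0$, then $P'=P$. Distinct points $p,q\in P'$ satisfy $\delta\le\alpha|q-p|^2$. So by~\eqref{eq:check}, the frames $(N'_p,\nu'_p)$ form an $L$-framing of $P'$ with $L=2C_1\alpha$. The output is the manifold $Z$ of Lemma~\ref{lem:interp}, which satisfies (i).

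For $q\in P$, take $p\in P'$ with $|q-p|^2\le\delta/\alpha$. The tangent space of $Z$ at $p$ is $\ker N'_p$. By Lemma~\ref{lem:reach}(v),
\[
\dist(q,Z)\le|N'_p(q-p)|+C\alpha|q-p|^2\le C\delta.
\]
This proves (ii).

Finally, $\vol(Z)\le CL^{-m}|S|$ for a $(\theta/L)$-separated set $S\subseteq P$. For small $c_0$ we have $4\delta\le\theta/L$. So every $\M$ as in (iii) contains $|S|$ points that are $(\theta/(2L))$-separated. Lemma~\ref{lem:reach}(iv) gives $\vol(\M)\ge cL^{-m}|S|$, which proves (iii).
\end{proof}

\begin{corollary}
\label{cor:approx}
In polynomial time, we can either detect that $\tau^*(P)=\infty$ or construct a manifold through $P$ with reach at least $\tau^*(P)/(C\alpha)$.
\end{corollary}
\begin{proof}
If $P$ lies in an affine $m$-plane, a constant frame is an $L$-framing for every $L>0$. Then $\tau^*(P)=\infty$ by Lemma~\ref{lem:interp}.

Otherwise, every affine $m$-plane is at distance at least $2^{-k}$ from some point of $P$, where $k$ is polynomial in the input length. So Lemma~\ref{lem:reach}(i) gives $\tau^*(P)\le2^{k-1}\operatorname{diam}(P)^2$. Translates of one small sphere show that $\tau^*(P)$ is at least a quarter of the minimum distance in $P$. Run the algorithm with $\delta=0$ for each of the polynomially many powers of two that cover this range. Keep the output for the largest $\tau$ that produces one. Then $\tau^*(P)\le2\tau$.
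\end{proof}

When the input happens to be a dense sample, the usual guarantees follow from the bound on the reach. The error rates below are not new; compare~\cite{FIKLN}.

\begin{corollary}
In Cases I and II, let $P$ be a subset of a manifold $\M$ of unit reach such that every point of $\M$ is within $\eps$ of $P$, where $\eps\le c$. Let $Z$ be the output for $\tau=1$ and $\delta=0$. The nearest point map onto $Z$ is a diffeomorphism from $\M$ to the union of the components of $Z$ that meet $P$. It moves points by $O(\eps^2)$, and corresponding tangent spaces make an angle $O(\eps)$.
\end{corollary}
\begin{proof}
Let $p\in P$, let $N$ be the projection onto the normal space of $Z$ at $p$, and let $v\in\bar T_p$ be a unit vector with $|Nv|=\norm{N\Pi_p}$. By Lemma~\ref{lem:reach}(v), some $q\in P$ is within $2\eps$ of $p+10\eps v$. Both manifolds contain $p$ and $q$, so $|N\Pi_p(q-p)|\le C\eps^2$. Therefore $10\eps\norm{N\Pi_p}\le C\eps^2+2\eps\norm{N\Pi_p}$, which gives $\norm{N\Pi_p}\le C\eps$.

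The distance and angle bounds now follow from Lemma~\ref{lem:reach}(i), (ii) and (v). The angle bound makes the map a local diffeomorphism. Two distinct points with the same image would give a secant of $\M$ of length $O(\eps^2)$ that is normal to $Z$, contradicting Lemma~\ref{lem:reach}(i). So the map is injective, and its image is open and closed in $Z$. The map fixes $P$, and $P$ meets every component of $\M$.
\end{proof}

\section{Hardness}
\label{sec:hard}

Fix $d>m\ge5$. We reduce from the following \emph{balance problem}. There are $n_v$ variables and $n_c$ clauses, each consisting of four variables. The task is to assign signs $s_i\in\{\pm1\}$ to the variables so that the signs in every clause sum to zero.

This problem is NP-complete. Indeed, take an instance of one-in-three satisfiability without negations~\cite[Problem LO4]{GJ}, and add the same new variable to every clause. Since all signs can be reversed, the new variable may be assumed to be $+1$. A clause is then balanced exactly when one of its three original variables is $+1$ and the other two are $-1$.

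Number the occurrences of variables by $k=1,\dots,4n_c$, so that clause $j$ consists of occurrences $4j-3,\dots,4j$. Let $i(k)$ be the variable of occurrence $k$. We define the following subsets of $\R^3$.
\begin{itemize}
\item The \emph{hole} $H_k$ is the open cube $c_k+(-1,1)^3$, where $c_k=(10k,0,0)$.
\item The \emph{box} $R_j=[40j-33,40j+3]\times[-3,3]^2$ contains the four holes of clause $j$.
\item The \emph{wire} $W_i$ is the union of the segment $[0,40n_c+10]\times\{10\}\times\{10i\}$ and, for each $k$ with $i(k)=i$, the polygonal path through $(10k,0,1)$, $(10k,0,10i)$ and $(10k,10,10i)$.
\item The \emph{base} $X$ is $[0,40n_c+10]\times[-10,20]\times[-10,10n_v+10]$ with the holes removed.
\end{itemize}
The base is simply connected. Each wire is connected, and different wires are at distance at least $10$.

To each $x\in X$, attach a set $U_x\subset\R^3$ consisting of the following vectors, where $e_1,e_2,e_3$ is the standard basis:
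\[
e_l\times(x-c_k)\ (l=1,2,3)\ \text{ if }x\in\partial H_k,\qquad e_1,e_2\ \text{ if }x\in W_i,\qquad e_1\ \text{ if }x\in\partial R_j.
\]
The set $U_x$ is empty at all other points. All these vectors have length less than $2$.

Write $\R^d=\R^3\times\R^3\times\R^{m-5}\times\R^{d-m-1}$, and let $1/h$ be a positive integer. For every $x\in X\cap h\Z^3$, the set $P$ contains the points
\[
(x,0,0,0),\qquad(x,hu,0,0)\ \text{ for }u\in U_x,\qquad(x,0,he,0),
\]
where $e$ ranges over the standard basis of $\R^{m-5}$. Thus $n=|P|\le Cn_vn_ch^{-3}$.

\begin{lemma}
\label{lem:yes}
If the instance has a solution, then $\tau^*(P)\ge c$.
\end{lemma}
\begin{proof}
Let $(s_i)$ be a solution. We construct a $C$-Lipschitz map $\xi:X\to S^2$ with $\xi(x)\perp U_x$ for every $x$.

Let $W^-$ be the union of the wires with $s_i=-1$, and put $\gamma(x)=\pi\max\{0,1-\dist(x,W^-)\}$. Outside the interiors of the boxes, set $\xi=(0,\sin\gamma,\cos\gamma)$. There $\xi$ is orthogonal to $e_1$, and it equals $s_ie_3$ on $W_i$. Inside the boxes, prescribe $\xi=s_ie_3$ on $W_i$ and
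\[
\xi(x)=s_{i(k)}\,\frac{x-c_k}{|x-c_k|}\qquad\text{on }\partial H_k.
\]
These prescriptions agree where they overlap.

Let $\Omega=R_j\cap X$. So far $\xi$ is defined on the set $\Gamma\subset\Omega$ that consists of $\partial\Omega$ and four segments. Since $S^2$ is simply connected, the only obstruction to extending it over $\Omega$ lies in
\[
H^3(\Omega,\Gamma;\Z)\cong H^3(\Omega,\partial\Omega;\Z)\cong\Z,
\]
and it equals the total degree on $\partial\Omega$. The degree on $\partial R_j$ is zero because the image lies in a circle. The degree on $\partial H_k$ is $s_{i(k)}$ because the antipodal map of $S^2$ has degree $-1$. The clause is balanced, so an extension exists, and by approximation it can be taken to be Lipschitz.

Up to translation, the data on $\Gamma$ depend only on the four signs of the clause. Fix one extension for each of the six balanced patterns. Then $\xi$ is $C$-Lipschitz on $X$.

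Give every point of $P$ with first component $x$ the following frame. Its vector is $\nu=(0,\xi(x),0,0)$, and $N$ is the sum of $\nu\nu^t$ and the projection onto $\R^{d-m-1}$. This is a $C$-Lipschitz function of the point. Let $p=(x,y,\cdot,0)$ and $q=(x',y',\cdot,0)$ belong to $P$. Since $\xi(x)\perp y$ and $\xi(x')\perp y'$,
\[
|N_p(q-p)|=|\ip{\xi(x)-\xi(x')}{y'}|\le Ch|x-x'|\le C|q-p|^2.
\]
The last step holds because $x=x'$ or $|x-x'|\ge h$. So $P$ has a $C$-framing, and Lemma~\ref{lem:interp} applies.
\end{proof}

\begin{lemma}
\label{lem:no}
There is a constant $\Lambda$ such that if $h\le1/\Lambda$ and $P$ lies on a manifold $\M$ of reach at least $\Lambda h$, then the instance has a solution.
\end{lemma}
\begin{proof}
For $x\in X$, the point $(x,0,0,0)$ is within $2h$ of $P$. Let $T_x$ be the tangent space of $\M$ at the point of $\M$ nearest to it. This plane depends continuously on $x$.

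Let $J=\R^3\times0\times\R^{m-5}\times0$, and identify $u\in\R^3$ with $(0,u,0,0)$. Let $x'$ be a grid point of $X$. It has a neighbor in $X\cap h\Z^3$ along each coordinate axis. Applying Lemma~\ref{lem:reach}(i) to $(x',0,0,0)$ and the nearby points of $P$ shows that the standard basis vectors of $J$ and the vectors of $U_{x'}$ are within $C/\Lambda$ of $T_{x'}$. Every $x\in X$ is within $2h$ of a grid point, which can be taken on the same wire, hole boundary or box boundary as $x$. By Lemma~\ref{lem:reach}(ii) and the bound $h\le1/\Lambda$, the same conclusion holds at $x$.

Since $\dim J=m-2$, for large $\Lambda$ the spaces $E_x=T_x\cap J^\perp$ form a continuous bundle $E$ of $2$-planes over $X$. The plane $T_x$ is within angle $C/\Lambda$ of $J\oplus E_x$, and $U_x\perp J$. Hence every vector of $U_x$ is within $C/\Lambda$ of $E_x$. Because $X$ is simply connected, we can orient $E$.

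For each variable $i$, let $Y_i$ be the union of $W_i$ and the boundaries of the holes with $i(k)=i$. This set is connected. It carries a continuous unit vector field $\xi_i$ that equals $e_3$ on $W_i$ and $(x-c_k)/|x-c_k|$ on $\partial H_k$. Every unit vector of $\xi_i(x)^\perp\subset\R^3$ is a combination of vectors in $U_x$ with coefficients at most $1$ in absolute value. So orthogonal projection is an isomorphism from the bundle $\xi_i^\perp$ to $E|_{Y_i}$. Orient $\xi_i^\perp$ by the normal $\xi_i$. Let $s_i=1$ if the isomorphism preserves orientation, and $s_i=-1$ otherwise.

On $\partial H_k$, the bundle $\xi_{i(k)}^\perp$ is the pullback of the tangent bundle of $S^2$ under a map of degree one. So the Euler class of $E$ takes the value $2s_{i(k)}$ on $\partial H_k$. On $\partial R_j$, the projection of $e_1$ is a nowhere vanishing section of $E$, so the value there is zero. In $X$, the cycle $\partial R_j$ is homologous to the sum of the boundaries of its four holes. Therefore $\sum_{k=4j-3}^{4j}s_{i(k)}=0$ for every $j$.
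\end{proof}

\begin{theorem}
\label{thm:hard}
For all fixed $d>m\ge5$ and $\eps>0$, it is NP-hard to approximate $\tau^*(P)$ within a factor $n^{1/3-\eps}$ for sets $P$ of $n$ rational points in $\R^d$.
\end{theorem}
\begin{proof}
We may assume that $\eps<1/3$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $\tau^*(P)\ge c$ if the instance has a solution, and $\tau^*(P)\le\Lambda h$ if it does not. Also,
\[
n^{1/3-\eps}\le(Cn_vn_c)^{1/3}\,h^{-1+3\eps}.
\]
This is less than $c/(\Lambda h)$ once $h^{-3\eps}>(\Lambda/c)(Cn_vn_c)^{1/3}$. A value of $1/h$ that is polynomial in $n_vn_c$ satisfies this, and $P$ can then be constructed in polynomial time.
\end{proof}

\section{Conclusion}

A manifold of nearly optimal reach can be fitted to an arbitrary point set in polynomial time when $m\le4$ and $d\ge2m+1$, and also for curves in the plane and surfaces in space. From dimension five on, a loss of $n^{1/3-\eps}$ is unavoidable unless $\mathrm{P}=\mathrm{NP}$, and a loss of $O(n^{1/3})$ is achievable when $d\ge m+3$.

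These results decide whether a constant factor is achievable for all but eight pairs $(m,d)$, namely $(2,4)$ and those with $m\in\{3,4\}$ and $m<d\le2m$. In these cases, the obstructions to choosing the planes or to closing up the manifold do not all vanish. For $m\ge5$ and $d\le m+2$, we have no algorithm that matches the lower bound. Our constants come in part from compactness arguments, and we have not estimated them or optimized the running time. It also remains open whether a near-linear running time as in~\cite{FK} is possible, and whether similar guarantees hold for the mean squared distance used in~\cite{FMN}.

\end{document}
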